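\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The operator corona problem]{The operator corona problem for uniformly compact perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetrically normed ideals can replace the Hilbert--Schmidt class in Treil's operator corona theorem: all of them, except the ideal of all compact operators. We also prove that a holomorphic family of subspaces that is a uniformly compact perturbation of a fixed subspace admits a bounded analytic projection if and only if its truncated curvature has a bounded potential. This extends the criterion known in finite dimension and codimension, and it applies to similarity to backward shifts of infinite multiplicity.
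\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
\begin{description}
\item[$\D$, $\T$] the open unit disk and its boundary;
\item[$\Delta$] the operator $\p\bar\p$, where $\p=\p/\p z$ and $\bar\p=\p/\p\bar z$;
\item[$E$, $E_*$] separable Hilbert spaces;
\item[$s_j(A)$] singular numbers, $s_j(A):=\inf\{\|A-R\|:\rank R<j\}$;
\item[$\fS_p$, $\|\cdot\|_p$] the Schatten class and its norm; $\fS_\infty$ is the ideal of compact operators, and $\|\cdot\|$ is the operator norm;
\item[$H^\infty_{E_*\to E}$] bounded analytic functions on $\D$ whose values are operators from $E_*$ to $E$;
\item[$M_\Phi$] multiplication by $\Phi$.
\end{description}

\setcounter{section}{-1}
\section{Introduction}

We study the operator corona problem, which asks when a function $F\in H^\infty_{E_*\to E}$ is \emph{left invertible}, meaning that $GF\equiv I$ for some $G\in H^\infty_{E\to E_*}$. A necessary condition is that, for some $\delta>0$,
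\begin{equation}\label{C}
F(z)^*F(z)\ge\delta^2I,\qquad z\in\D. \tag{C}
\end{equation}

By the theorems of Carleson, Fuhrmann and Vasyunin, \eqref{C} is sufficient when $\dim E_*<\infty$ (see \cite{Nik}). Sz.-Nagy asked whether this remains true in infinite dimensions, and Treil showed that it does not \cite{Tr88,TrLower}. Positive results therefore need further hypotheses. Treil \cite{TrOp} proved that \eqref{C} suffices if $F$ differs from a left invertible function by a function bounded in the Hilbert--Schmidt norm. Brudnyi \cite{Br}, extending work of Vitse \cite{Vi}, proved that it suffices if $F(\D)$ is relatively compact in norm. Treil and Wick \cite{TW} considered the orthogonal projections $\Pi(z)$ onto $\ran F(z)$. They showed that \eqref{C} suffices if $\|\p\Pi\|^2\le\Delta\vf$ for a bounded subharmonic function $\vf$, and that this condition is necessary if the ranges have finite dimension or codimension.

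Kwon and Treil \cite{KT}, and then Douglas, Kwon and Treil \cite{DKT}, used this idea to characterize similarity to the backward shifts of finite multiplicity on the Hardy and Bergman spaces. They split off from the curvature of the eigenvector bundle the part that belongs to the model shift. Similarity holds exactly when the remainder $\|\p\Pi\|_2^2$ has a bounded potential, the link being a bounded analytic projection.

It is natural to ask how far Treil's theorem extends beyond the Hilbert--Schmidt class, and what replaces the curvature criterion when both the dimension and the codimension are infinite. The two questions meet the same obstacle: for a function bounded in $\fS_p$ with $p>2$, the curvature need not have a finite potential. Our criterion has the same form as that of \cite{DKT}, but we split off a different harmless part of the curvature, namely the contribution of the small angles between $\ran\Pi(z)$ and $\ran\Pi(0)$. For uniformly compact perturbations of a fixed subspace, a bounded potential for the remainder is necessary and sufficient. The same method answers the first question completely. Treil's theorem holds for every symmetrically normed ideal other than $\fS_\infty$, in particular for every $\fS_p$ with $p<\infty$. To our knowledge no case with $p>2$ was known.

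Finally, we indicate the origin of our tools. Gluing subharmonic functions by taking maxima goes back to Richberg \cite{Ri}, and subharmonicity was used to prove the corona theorem by Berndtsson and Ransford \cite{BR}. Our localization theorem is related to Uchiyama's corona theorem for $\ell^\infty$-valued data \cite{Uc}, and its duality step is modeled on \cite{TW}. Sums of the form $\sum\log^+s_j$ appear in O.~Nevanlinna's value distribution theory \cite{Ne}, regularized determinants on Schatten Grassmannians in \cite{MR}, and the use of maximal minors in \cite{GT}.

\section{Preliminaries}

A family of closed subspaces $\cE(z)\subset E$, $z\in\D$, is \emph{holomorphic} if locally $\cE(z)=\ran F(z)$ for an analytic function $F$ whose values are bounded below. The orthogonal projection $\Pi=F(F^*F)^{-1}F^*$ onto $\cE$ is then real analytic, and
\begin{equation}\label{dPi}
\p\Pi=(I-\Pi)F'(F^*F)^{-1}F^*.
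\end{equation}
An \emph{analytic projection} onto $\cE$ is an analytic function $P$ whose value $P(z)$ is an idempotent with range $\cE(z)$. Equivalently,
\begin{equation}\label{proj}
P\Pi=\Pi,\qquad \Pi P=P.
\end{equation}
Analytic projections exist locally. Indeed, suppose that $F(a)^*F(a)\ge\delta^2I$, and let $L=(F(a)^*F(a))^{-1}F(a)^*$. On an open set where $\|F-F(a)\|\le\delta/2$, the function
\begin{equation}\label{local}
P=F(LF)^{-1}L
\end{equation}
is an analytic projection with $\|P\|\le2\|F\|/\delta$. Nikolski's Lemma \cite[Lemma 0.1]{TW} states that a function $F\in H^\infty_{E_*\to E}$ satisfying \eqref{C} is left invertible if and only if there is a bounded analytic projection onto $\ran F$ on $\D$.

For orthogonal projections $\Pi$, $\Pi'$ we have
\[
\|\Pi-\Pi'\|=\max\{\|(I-\Pi')\Pi\|,\|(I-\Pi)\Pi'\|\}.
\]
This number is less than $1$ exactly when $\ran\Pi$ is the graph of a bounded operator $W:\ran\Pi'\to\ker\Pi'$, and it then equals $\|W\|(1+\|W\|^2)^{-1/2}$. If $P$, $P'$ are idempotents with the same ranges as $\Pi$, $\Pi'$, then $(I-\Pi')\Pi=(I-\Pi')(P-P')\Pi$. By symmetry,
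\begin{equation}\label{gap}
\|\Pi-\Pi'\|\le\|P-P'\|.
\end{equation}

We call a bounded operator-valued function $K$ on $\D$ \emph{uniformly compact} if
\[
\lim_{j\to\infty}\sup_{z\in\D}s_j(K(z))=0.
\]
This property is preserved by sums, and by multiplication on either side by bounded functions. A function that is bounded in $\fS_p$, $p<\infty$, is uniformly compact.

We use three standard facts about subharmonic functions \cite{Ra}. If a family of them is locally bounded above, the upper semicontinuous regularization of its supremum is subharmonic. A bounded subharmonic function extends subharmonically across an isolated point, and the extension has no Riesz mass there. If a subharmonic function lies below a superharmonic one, there is a harmonic function between them.

Lastly, let $\mathcal M_{n,E}$ be the space of $E$-valued analytic functions with reproducing kernel $k_\la(z)=(1-\bar\la z)^{-n}$, and let $S^*_{n,E}$ be the backward shift on it. For $n=1$ this is the Hardy space. An operator $T$ is an \emph{$n$-hypercontraction} if $\sum_{i=0}^l(-1)^i\binom liT^{*i}T^i\ge0$ for $1\le l\le n$. Suppose that the eigenspaces $\ker(T-\la)$, $\la\in\D$, of such an operator form a holomorphic family and span the space. Then $T^i\to0$ strongly, so by Agler's theorem \cite{Ag} we may take $T$ to be the restriction of some $S^*_{n,E}$ to an invariant subspace $\mathcal N$. As in \cite[Section 3]{DKT},
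\begin{equation}\label{tensor}
\ker(T-\la)=k_{\bar\la}\otimes\cE(\la)
\end{equation}
for a holomorphic family $\cE(\la)\subset E$.

\section{Main results}

Let $\cE$ be a holomorphic family in $E$, and put $\Pi_0:=\Pi(0)$. We assume that
\[
X(z):=\Pi(z)-\Pi_0
\]
is uniformly compact. The angles $\theta_j(z)\in[0,\pi/2]$ between $\cE(z)$ and $\cE(0)$ are defined by $\sin\theta_j(z)=s_j((I-\Pi(z))\Pi_0)$. We will see in Section \ref{s:str} that the set $\Lambda:=\{z:\theta_1(z)=\pi/2\}$ is discrete in $\D$, and that
\begin{equation}\label{u}
u(z):=\sum_j\log^+\tan\theta_j(z)
\end{equation}
is continuous and subharmonic on $\D\setminus\Lambda$. The \emph{truncated curvature} $\omega$ of $\cE$ is the positive measure that equals $\Delta u$ on $\D\setminus\Lambda$ and has no mass on $\Lambda$.

Our main results are the following.

\begin{thm}\label{t:main}
Let $\cE$ be a holomorphic family for which $X$ is uniformly compact. The following statements are equivalent:
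\begin{enumerate}
\item There is a bounded analytic projection onto $\cE$ on $\D$;
\item There is a bounded subharmonic function $\vf$ on $\D$ with $\Delta\vf=\omega$.
\end{enumerate}
If $\sup_z\|X(z)\|_{2k}<\infty$ for an integer $k\ge1$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item There is a bounded subharmonic function $\vf$ on $\D$ with
\[
\Delta\vf=\kappa_k:=\sum_{l=0}^{k-1}\bigl\|X^l\,(\p\Pi)\,X^{k-1-l}\bigr\|_2^2 .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{t:corona}
Let $F\in H^\infty_{E_*\to E}$ satisfy \eqref{C}. Then $F$ is left invertible in each of the following cases, where all the summands belong to $H^\infty_{E_*\to E}$:
\begin{enumerate}
\item[(a)] $F=F_0+K$, where $F_0$ is left invertible and $K$ is uniformly compact;
\item[(b)] $F=K+F_1+F_2$, where $K$ is uniformly compact, $F_1(\D)$ is relatively compact in norm, and $F_2$ is a bounded analytic function with values in a uniformly convex Banach space that embeds continuously in the space of bounded operators.
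\end{enumerate}
\end{thm}

\begin{cor}\label{c:ideal}
Let $\fS$ be a symmetrically normed ideal of compact operators. Condition \eqref{C} implies left invertibility for all functions $F=F_0+K$ with $F_0$ left invertible and $\sup_z\|K(z)\|_{\fS}<\infty$ if and only if $\fS\ne\fS_\infty$.
\end{cor}

\begin{cor}\label{c:sim}
Let $T$ be an $n$-hypercontraction whose eigenspaces, of finite or infinite dimension, form a holomorphic family over $\D$ and span the space. Suppose that $X$ is uniformly compact for the family $\cE$ in \eqref{tensor}. If statement (2) of Theorem \ref{t:main} holds, then $T$ is similar to $S^*_{n,E_*}$, where $\dim E_*=\dim\ker T$. For $n=1$ the converse is true as well.
\end{cor}

\begin{rem}
If $\cE$ has finite dimension or codimension, then $X$ has bounded rank and we may take $k=1$. Since $\kappa_1=\|\p\Pi\|_2^2$, statement (3) is then the criterion of \cite{TW,KT,DKT}. Theorem \ref{t:corona} contains the theorem of Fuhrmann and Vasyunin, the Hilbert--Schmidt theorem of \cite{TrOp}, and the Hilbert space case of the theorem of \cite{Br} quoted above.
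\end{rem}

\begin{rem}
Truncation cannot be avoided. Let $\cE(z)$ be the graph of $Z(z)=\operatorname{diag}(j^{-1/2}z^{2^j})_{j\ge1}$. Then $X$ is bounded in $\fS_4$, and a bounded analytic projection obviously exists. But $\|\p\Pi\|\ge\|Z'\|/2$, so
\[
\iint_\D\|\p\Pi\|^2(1-|z|)\,dxdy\ge c\sum_j j^{-1}=\infty,
\]
and the condition of \cite{TW} fails.
\end{rem}

\begin{rem}
By Nikolski's Lemma, Theorem \ref{t:main} solves the operator corona problem whenever $X$ is uniformly compact for the family $\ran F$. For arbitrary families we obtain the local criterion of Theorem \ref{t:loc}, but not a criterion in terms of curvature. We also do not claim the converse in Corollary \ref{c:sim} for $n\ge2$.
\end{rem}

Both theorems rest on a localization principle, which is proved in Section \ref{s:loc}. In Section \ref{s:str} we describe the family $\cE$ and show that (2) and (3) are equivalent. We then prove that (1) implies (2) (Section \ref{s:12}) and that (2) implies (1) (Section \ref{s:21}). The remaining statements are proved in Section \ref{s:cor}.

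\section{Localization by a bounded potential}\label{s:loc}

\subsection{Support systems}
Let $\Omega$ be the complement in $\D$ of a closed discrete subset, possibly empty, that does not contain $0$. A \emph{support system} on $\Omega$ consists of a bounded continuous function $\vf$ on $\Omega$ and continuous subharmonic functions $h_a:\Omega\to[-\infty,\infty)$, $a\in\Omega$, such that
\[
h_a\le\vf,\qquad h_a(a)=\vf(a).
\]
Its \emph{cells} are the open sets $D_a:=\{z\in\Omega:h_a(z)>\vf(z)-1\}$.

\begin{lm}\label{l:glue}
Given a support system, let $b_a$ be subharmonic on $D_a$, and suppose that $b(z):=\sup\{b_a(z):z\in D_a\}$ is locally bounded above. Assume that $b_a(z)\le b_{a'}(z)$ whenever
\begin{equation}\label{edge}
\vf(z)-1<h_a(z)<\vf(z)-\tfrac34,\qquad h_{a'}(z)>\vf(z)-\tfrac14 .
\end{equation}
Then the upper semicontinuous regularization $b^*$ is subharmonic on $\Omega$.
\end{lm}

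\begin{proof}[Proof of Lemma \ref{l:glue}]
Fix $a'\in\Omega$ and a disk $U\ni a'$ on which $h_{a'}>\vf-1/4$. For each $a$, let $\tilde b_a$ equal $\max(b_a,b_{a'})$ on $U\cap D_a$ and $b_{a'}$ on $U\setminus D_a$. Near a point of $U\setminus D_a$ we have $h_a<\vf-3/4$, so $\tilde b_a=b_{a'}$ there. Hence every $\tilde b_a$ is subharmonic on $U$. Since $b=\sup_a\tilde b_a$ on $U$, the lemma follows.
\end{proof}

\subsection{The localization theorem}
The next theorem requires no compactness.

\begin{thm}\label{t:loc}
Let $\cE$ be a holomorphic family on $\D$. There is a bounded analytic projection onto $\cE$ on $\D$ if and only if, for some support system, there are analytic projections $P_a$ onto $\cE$ on the cells $D_a$ with $\sup_a\sup_{D_a}\|P_a\|<\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:loc}]
For necessity, take $\Omega=\D$ and $\vf=h_a=0$. For sufficiency, add a constant to $\vf$ and to all the $h_a$ so that $\vf\ge0$, and choose $C\ge1$ bounding all $\|P_a\|$ and $\|I-P_a\|$.

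Let $\rho$ be a polynomial in $z$ with trace class coefficients and $\rho(0)=0$. Put
\[
\tau:=\re\tr(\Pi\rho),\qquad \nu:=\|(I-\Pi)\rho\Pi\|_1,\qquad \nu_a:=\|(I-P_a)\rho P_a\|_1 .
\]
By \eqref{proj},
\begin{align*}
(I-P_a)\rho P_a&=(I-P_a)\,[(I-\Pi)\rho\Pi]\,P_a,\\
(I-\Pi)\rho\Pi&=(I-\Pi)\,[(I-P_a)\rho P_a]\,\Pi,
\end{align*}
and $P_a-\Pi=\Pi P_a(I-\Pi)$. Therefore, on $D_a$,
\begin{equation}\label{comp}
\nu\le\nu_a\le C^2\nu,\qquad |\re\tr(P_a\rho)-\tau|\le C\nu .
\end{equation}
Define $M$ by $e^{M/2}=2C^2$, let $A:=4Ce^{M/4}$, and set
\[
b_a:=\re\tr(P_a\rho)+Ae^{Mh_a}\nu_a .
\]
The first term is harmonic on $D_a$. The second is subharmonic, because $\nu_a$ is the norm of an analytic $\fS_1$-valued function and so $\log\nu_a$ is subharmonic. At a point satisfying \eqref{edge}, the estimates \eqref{comp} give
\[
b_{a'}-b_a\ge\Bigl(-2C+Ae^{M\vf}\bigl(e^{-M/4}-C^2e^{-3M/4}\bigr)\Bigr)\nu=2C(e^{M\vf}-1)\nu\ge0 .
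\]
By Lemma \ref{l:glue}, $b^*$ is subharmonic on $\Omega$. Since $\tau$ and $\nu$ are continuous, \eqref{comp} also gives
\[
\tau-C\nu\le b^*\le\tau+C'\nu,\qquad C':=C+AC^2e^{M\sup\vf}.
\]
Thus $b^*$ is bounded and extends subharmonically to $\D$. Moreover $b^*(0)=0$, because $\rho(0)=0$.

Take $r<1$ with $r\T\subset\Omega$, and let $\sigma$ be the normalized length on $r\T$. The mean value inequality yields $-\int\tau\,d\sigma\le C'\int\nu\,d\sigma$. As $\rho$ can be multiplied by any unimodular constant,
\[
\Bigl|\int\tr(\Pi\rho)\,d\sigma\Bigr|\le C'\int\|(I-\Pi)\rho\Pi\|_1\,d\sigma .
\]
Hence $(I-\Pi)\rho\Pi\mapsto\int\tr(\Pi\rho)\,d\sigma$ is a well-defined functional of norm at most $C'$ on a subspace of $L^1(\sigma;\fS_1)$. By the Hahn--Banach theorem it is represented by a weakly measurable operator-valued function $V$ with $\|V\|\le C'$. This means that
\[
P^r:=\Pi-\Pi V(I-\Pi)
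\]
satisfies $\int\tr(P^r\rho)\,d\sigma=0$ for all $\rho$. So $P^r$ is the boundary function of an analytic function on $r\D$, denoted by the same symbol, of norm at most $1+C'$.

The relations \eqref{proj} hold for $P^r$ almost everywhere on $r\T$. Let $Q$ be an analytic projection onto $\cE$ near a point of $r\T$. Near that point in $r\D$, the functions $(I-Q)P^r$ and $(I-P^r)Q$ are bounded and analytic, and they have zero boundary values on an arc. They therefore vanish. Thus $P^r$ satisfies \eqref{proj} on an open subset of $r\D$, and by real analyticity on all of $r\D$.

Finally, for some sequence $r\to1$ the functions $P^r$ converge pointwise in the weak operator topology to a bounded analytic function $P$. The relations \eqref{proj} are preserved in the limit.
\end{proof}

\subsection{Support systems attached to an analytic function}

\begin{lm}\label{l:supp}
Let $F$ be a sum $K+F_1+F_2$ as in Theorem \ref{t:corona}(b); condition \eqref{C} is not assumed. For every $\e>0$ there is a support system on $\D$ such that $\|F(z)-F(a)\|\le\e$ for all $a\in\D$ and $z\in D_a$.
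\end{lm}

\begin{proof}[Proof of Lemma \ref{l:supp}]
The sum of several support systems is a support system, and each of its cells lies in the corresponding cells of the summands. So we may treat the three terms separately.

For $K$, let $\eta=\e/3$, and choose $N$ with $s_{N+1}(K(z))\le\eta$ for all $z$. The function
\[
\vf:=\sum_j\bigl(\eta^{-2}s_j(K)^2-1\bigr)_+
\]
is bounded and continuous, since only its first $N$ terms can be nonzero. For an operator $Y$ of finite rank, consider the harmonic function
\[
h_Y:=\eta^{-2}\bigl(2\re\tr(Y^*K)-\|Y\|_2^2\bigr)-\rank Y .
\]
Von Neumann's inequality $|\tr(Y^*K)|\le\sum_js_j(Y)s_j(K)$ shows that $h_Y\le\vf$. Let $Y_a$ be the sum of those terms in the Schmidt expansion of $K(a)$ for which $s_j(K(a))>\eta$. Then $h_a:=h_{Y_a}$ equals $\vf$ at $a$, and $\|K(a)-Y_a\|\le\eta$. Given $z$, let $R$ be the first term in the Schmidt expansion of $K(z)-Y_a$. Then
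\[
\vf(z)\ge h_{Y_a+R}(z)\ge h_a(z)+\eta^{-2}\|K(z)-Y_a\|^2-1 .
\]
For $z\in D_a$ this gives $\|K(z)-Y_a\|<\sqrt2\,\eta$, so $\|K(z)-K(a)\|<\e$.

For $F_1$, take a finite $\e/4$-net in $F_1(\D)-F_1(\D)$ and a norming functional for each of its elements. Applying these functionals to $F_1$, we get a bounded analytic function $f:\D\to\mathbb C^m$ with
\[
\|F_1(z)-F_1(a)\|\le|f(z)-f(a)|+\e/2 .
\]
We can then use $\vf:=4\e^{-2}|f|^2$ and the harmonic functions $h_a:=\vf-4\e^{-2}|f-f(a)|^2$.

For $F_2$, let $\Psi$ be the square of the uniformly convex norm. It is uniformly convex on bounded sets, so there is $\gamma>0$ such that
\[
\Psi(x)+\Psi(y)-2\Psi\bigl(\tfrac12(x+y)\bigr)\ge\gamma\qquad\text{if }x,y\in F_2(\D),\ \|x-y\|\ge\e .
\]
Let $\ell_a$ be a continuous real-linear subgradient of $\Psi$ at $y=F_2(a)$. The subgradient inequality at $(x+y)/2$ shows that $\Psi(x)-\Psi(y)-\ell_a(x-y)\ge\gamma$ for such $x$. It remains to put $\vf:=\gamma^{-1}\Psi(F_2)$ and $h_a:=\vf(a)+\gamma^{-1}\ell_a(F_2-F_2(a))$.
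\end{proof}

\section{Structure of the family $\cE$}\label{s:str}

In this section and the next two, $X$ is uniformly compact. We write $E_0:=\cE(0)$ and $E_1:=E_0^\perp$.

\subsection{Graphs and minors}
Since $X(z)$ is compact, the operator $\Pi_0:\cE(z)\to E_0$ is Fredholm. It is the identity at $z=0$, so its index is always zero. Hence it is invertible exactly when its adjoint is injective, that is, when $z\notin\Lambda$. The analytic Fredholm theorem, applied to $\Pi_0F$ for local frames $F$, and the connectedness of $\D$ show that $\Lambda$ is closed and discrete. Put $\Omega:=\D\setminus\Lambda$.

On $\Omega$, the subspace $\cE(z)$ is the graph of an analytic function $Z(z):E_0\to E_1$. On $E_0$ we have $\Pi_0\Pi\Pi_0=(I+Z^*Z)^{-1}$, so $s_j(Z)=\tan\theta_j$. Because $\sin\theta_j\le s_j(X)$, the operator $Z(z)$ is compact, and there is $N\ge1$ with $s_{N+1}(Z(z))\le1$ for all $z\in\Omega$. Therefore
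\[
e^u=\max_{0\le j\le N}s_1(Z)\cdots s_j(Z),
\]
and $u$ is continuous. For orthonormal systems $(x_p)$ in $E_0$ and $(y_q)$ in $E_1$ of the same finite length,
\begin{equation}\label{minor}
\bigl|\det(\langle Zx_p,y_q\rangle)\bigr|\le e^u .
\end{equation}

Let $\alpha=(M_0,M_1)$ be a pair of subspaces $M_i\subset E_i$ of the same dimension $j\le N$. Write $Z$ as a block matrix $(Z_{pq})$ with respect to the decompositions $E_i=M_i\oplus(E_i\ominus M_i)$, so that $Z_{11}:M_0\to M_1$. Define
\[
\mu_\alpha:=\det Z_{11},\qquad E_\alpha:=M_1\oplus(E_0\ominus M_0).
\]
The determinant is taken in fixed orthonormal bases, and it equals $1$ if $j=0$.

For $a\in\Omega$, let $\alpha(a)$ be the pair spanned by the Schmidt vectors of $Z(a)$ with singular numbers greater than $1$. Then $|\mu_{\alpha(a)}(a)|=e^{u(a)}$. By \eqref{minor}, $u=\sup_\alpha\log|\mu_\alpha|$, so $u$ is subharmonic on $\Omega$.

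\begin{lm}\label{l:pivot}
At a point of $\Omega$, the subspace $\cE$ is the graph of a bounded operator $Z_\alpha:E_\alpha\to E_\alpha^\perp$ if and only if $\mu_\alpha\ne0$. In that case
\begin{equation}\label{Za}
Z_\alpha=\begin{pmatrix}Z_{11}^{-1}&-Z_{11}^{-1}Z_{12}\\ Z_{21}Z_{11}^{-1}&Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}\end{pmatrix},
\end{equation}
and the following hold:
\begin{enumerate}
\item[(i)] $\|Z_\alpha\|\le2e^u/|\mu_\alpha|$;
\item[(ii)] if $\|Z_\alpha\|\le2$, then $e^u\le12^N|\mu_\alpha|$.
\end{enumerate}
\end{lm}

\begin{proof}[Proof of Lemma \ref{l:pivot}]
If $Z_{11}x=0$ for a nonzero $x\in M_0$, then $x+Zx$ is a nonzero vector of $\cE$ orthogonal to $E_\alpha$, and $\cE$ is not a graph over $E_\alpha$. If $Z_{11}$ is invertible, we solve the equations $y_p=Z_{p1}x_1+Z_{p2}x_2$, $p=1,2$, for $(x_1,y_2)$ in terms of $(y_1,x_2)$. This gives \eqref{Za}.

To prove (i), consider a matrix element of one of the four blocks of \eqref{Za} between unit vectors. Choose orthonormal bases of $M_0$ and $M_1$ containing those of the two vectors that lie in these spaces. By Cramer's rule and Schur's determinant formula, the element has modulus $|m|/|\mu_\alpha|$, where $m$ is a minor as in \eqref{minor}. The order of $m$ is $j-1$ for the upper left block, $j$ for the off-diagonal blocks, and $j+1$ for the lower right block. Thus each block has norm at most $e^u/|\mu_\alpha|$.

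For (ii), write
\[
Z=\begin{pmatrix}I\\ Z_{21}Z_{11}^{-1}\end{pmatrix}Z_{11}\begin{pmatrix}I& Z_{11}^{-1}Z_{12}\end{pmatrix}
+\begin{pmatrix}0&0\\0&Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}\end{pmatrix}.
\]
It follows that $s_i(Z)\le5s_i(Z_{11})+2$ for $i\le j$, and that $s_i(Z)\le2$ for $i>j$. Also $s_i(Z_{11})\ge1/2$ for $i\le j$. Hence $\max(1,s_i(Z))$ is at most $12s_i(Z_{11})$ for $i\le j$, and at most $12$ for $j<i\le N$. Multiplying these inequalities gives (ii).
\end{proof}

\subsection{Calculation of the curvature}
Suppose now that $X$ is bounded in $\fS_{2k}$. On $\Omega$, put
\[
u_k:=\sum_jg(\sin^2\theta_j),\qquad g(t):=\sum_{i\ge k}\frac{t^i}{i}=\log\frac1{1-t}-\sum_{i=1}^{k-1}\frac{t^i}i .
\]

\begin{lm}\label{l:curv}
The function $u_k-2u$ is bounded, and $\Delta u_k=\kappa_k$ on $\Omega$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{l:curv}]
Considering $t\le1/2$ and $t\ge1/2$ separately, we see that $|g(t)-\log^+\frac t{1-t}|\le C_kt^k$. Thus $|u_k-2u|\le C_k\|X\|_{2k}^{2k}$.

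For the second claim, assume first that $Z$ is a finite square matrix. At a given point choose orthonormal bases with $Ze_j=\sqrt{x_j}f_j$, and let
\[
t_j:=\frac{x_j}{1+x_j}=\sin^2\theta_j,\qquad Z'_{ij}:=\langle Z'e_j,f_i\rangle .
\]
We have $u_k=\tr\phi(H)$, where $H=Z^*Z$ and $\phi(x)=g(x/(1+x))$. Note that $x_j\phi'(x_j)=t_j^k$. In the basis $(e_j)$, the entries of $\p H=Z^*Z'$ are $\sqrt{x_i}Z'_{ij}$, and $\Delta H=Z'^*Z'$. The Daleckii--Krein formula gives
\begin{align*}
\Delta u_k&=\sum_{i,j}\Bigl(\phi'(x_j)+x_i\frac{\phi'(x_i)-\phi'(x_j)}{x_i-x_j}\Bigr)|Z'_{ij}|^2\\
&=\sum_{i,j}\frac{t_i^k-t_j^k}{t_i-t_j}\cdot\frac{|Z'_{ij}|^2}{(1+x_i)(1+x_j)},
\end{align*}
where a difference quotient with equal arguments is read as a derivative. The vectors
\[
\tilde e_j:=\frac{e_j+Ze_j}{\sqrt{1+x_j}},\qquad \tilde f_i:=\frac{f_i-Z^*f_i}{\sqrt{1+x_i}}
\]
form orthonormal bases of $\cE$ and $\cE^\perp$. They are eigenvectors of $X^2$ with eigenvalues $t_j$ and $t_i$. By \eqref{dPi}, $\p\Pi$ maps $\cE$ into $\cE^\perp$ and vanishes on $\cE^\perp$, and
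\[
\langle(\p\Pi)\tilde e_j,\tilde f_i\rangle=\frac{Z'_{ij}}{\sqrt{(1+x_i)(1+x_j)}} .
\]
Since $(t_i^k-t_j^k)/(t_i-t_j)=\sum_{l<k}t_i^lt_j^{k-1-l}$, we obtain $\Delta u_k=\kappa_k$.

In general, $Z$ is analytic and locally bounded in $\fS_{2k}$, hence analytic as an $\fS_{2k}$-valued function. Its compressions to increasing finite-dimensional subspaces converge to it in $\fS_{2k}$, locally uniformly and together with their derivatives. The operators $X$ and $\p\Pi$ depend continuously on $(Z,Z')$ in $\fS_{2k}$. By H\"older's inequality, the corresponding functions $u_k$ and $\kappa_k$ converge locally uniformly, and the identity passes to the limit.
\end{proof}

Bounded subharmonic functions extend across $\Lambda$ without mass. So statement (2) of Theorem \ref{t:main} is equivalent to the following:
\begin{equation}\label{harm}
\text{$u+v$ is bounded for some function $v$ harmonic on $\Omega$.}
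\end{equation}
By Lemma \ref{l:curv}, statement (3) is the same assertion with $u_k$ in place of $u$, and $u_k-2u$ is bounded. Thus (2) and (3) are equivalent.

\section{Proof of ``(1) implies (2)''}\label{s:12}

Let $P$ be a bounded analytic projection onto $\cE$. Then so is
\[
\widetilde P:=P+P\Pi_0(I-P).
\]
Modulo uniformly compact functions, \eqref{proj} reads $P\Pi_0\equiv\Pi_0$ and $\Pi_0P\equiv P$. Consequently $\widetilde P\equiv P+\Pi_0-P=\Pi_0$, which means that $\widetilde P-\Pi_0$ is a uniformly compact analytic function. Apply Lemma \ref{l:supp} to it and restrict the resulting support system to $\Omega$. By \eqref{gap}, we obtain a support system $(\vf,h_a)$ on $\Omega$ such that
\[
\|\Pi(z)-\Pi(a)\|\le1/10,\qquad z\in D_a .
\]

Fix $a\in\Omega$, let $\alpha=\alpha(a)$, and let $\Pi_\alpha$ be the orthogonal projection onto $E_\alpha$. At the point $a$ the matrix \eqref{Za} is block diagonal and has norm at most $1$, so $\|\Pi(a)-\Pi_\alpha\|\le1/\sqrt2$. For $z\in D_a$ we get
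\[
\|\Pi(z)-\Pi_\alpha\|\le\frac1{\sqrt2}+\frac1{10}<\frac2{\sqrt5}.
\]
Hence $\cE(z)$ is the graph over $E_\alpha$ of an operator of norm at most $2$. By Lemma \ref{l:pivot}(ii) and \eqref{minor},
\[
-u\le-\log|\mu_{\alpha(a)}|\le-u+M/2\quad\text{on }D_a,\qquad M:=2N\log12 .
\]

The functions $b_a:=-\log|\mu_{\alpha(a)}|+Mh_a$ are therefore subharmonic on the cells. At a point satisfying \eqref{edge},
\[
b_a\le-u+M\vf-M/4\le b_{a'} .
\]
Lemma \ref{l:glue} provides a subharmonic function $b^*$ on $\Omega$ with
\[
M\vf\le u+b^*\le M\vf+M/2 .
\]
In particular $|u+b^*|\le C$ for some constant $C$. Since $C-u$ is superharmonic, there is a harmonic function $v$ with $b^*\le v\le C-u$. Then $|u+v|\le C$, which is \eqref{harm}. \qed

\section{Proof of ``(2) implies (1)''}\label{s:21}

Let $v$ be as in \eqref{harm}, and set
\[
\vf:=u+v,\qquad h_a:=\log|\mu_{\alpha(a)}|+v,\qquad a\in\Omega .
\]
By \eqref{minor} and the choice of $\alpha(a)$, this is a support system on $\Omega$. On the cell $D_a$ we have $|\mu_{\alpha(a)}|>e^{u-1}$. By Lemma \ref{l:pivot}(i), the function $Z_{\alpha(a)}$ is analytic there and has norm at most $2e$. With respect to the decomposition $E=E_{\alpha(a)}\oplus E_{\alpha(a)}^\perp$, the function
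\[
P_a:=\begin{pmatrix}I&0\\ Z_{\alpha(a)}&0\end{pmatrix}
\]
is then an analytic projection onto $\cE$ on $D_a$, and $\|P_a\|\le1+2e$. Theorem \ref{t:loc} gives (1). \qed

\section{Proof of Theorem \ref{t:corona} and of the corollaries}\label{s:cor}

\begin{proof}[Proof of Theorem \ref{t:corona}]
In case (b), apply Lemma \ref{l:supp} with $\e=\delta/2$. Formula \eqref{local} defines uniformly bounded analytic projections onto $\ran F$ on the cells. Theorem \ref{t:loc} and Nikolski's Lemma show that $F$ is left invertible.

In case (a), let $G_0$ be a bounded analytic left inverse of $F_0$, and put
\[
W:=\begin{pmatrix}G_0\\ I-F_0G_0\end{pmatrix},\qquad\text{so that}\qquad WF=\begin{pmatrix}I\\0\end{pmatrix}+WK .
\]
The row $(F_0\ \ I)$ is a bounded left inverse of $W$, so $WF$ satisfies \eqref{C} with some positive constant. It is the sum of a constant and a uniformly compact function. By (b) it has a left inverse $G$, and $GW$ is a left inverse of $F$.
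\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ideal}]
Let $\phi_j$ be the $\fS$-norm of an orthogonal projection of rank $j$. If the sequence $(\phi_j)$ is bounded, the norm of $\fS$ is equivalent to the operator norm on operators of finite rank, and $\fS=\fS_\infty$ by completeness. So if $\fS\ne\fS_\infty$, then $\phi_j\to\infty$. The inequality $\phi_js_j(K)\le\|K\|_\fS$ shows that $K$ is uniformly compact, and Theorem \ref{t:corona}(a) applies.

If $\fS=\fS_\infty$, its norm is equivalent to the operator norm by the open mapping theorem. The main theorem of \cite{TrLower}, with $\delta=1/4$, provides inner matrix functions $\Phi_j$ of size $(j+1)\times j$ such that $\Phi_j^*\Phi_j\ge I/16$ on $\D$ and every left inverse of $\Phi_j$ has norm at least $3^j$. Choose a point $\zeta_j\in\T$ at which $\Phi_j$ has an isometric nontangential limit $U_j$, and put
\[
\Psi_j(z):=\Phi_j\Bigl(\frac{z+r_j\zeta_j}{1+r_j\bar\zeta_jz}\Bigr).
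\]
If $r_j<1$ is close enough to $1$, then $\|\Psi_j(z)-U_j\|\le1/j$ for $|z|\le1-1/j$. The function $F:=\bigoplus_j\Psi_j$ satisfies \eqref{C}, and it differs from the constant isometry $\bigoplus_jU_j$ by a bounded function with compact values. A left inverse of $F$ would compress to uniformly bounded left inverses of the $\Psi_j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sim}]
Write $F^\sharp(z):=F(\bar z)^*$. Assume (2), and let $P$ be the projection given by Theorem \ref{t:main}. We argue as in \cite[Section 5]{DKT}. Let $P=FG$ be the inner-outer factorization, with $F\in H^\infty_{E_*\to E}$ inner and $G$ outer. From $P^2=P$ we get $F(GF-I)G=0$. On the Hardy space, $M_F$ is injective and $M_G$ has dense range, so $GF=I$. Hence $\ran F(\la)=\cE(\la)$ and $\dim E_*=\dim\ker T$. The operator $A:=M_{F^\sharp}^*:\mathcal M_{n,E_*}\to\mathcal M_{n,E}$ intertwines the backward shifts and has the left inverse $M_{G^\sharp}^*$. It satisfies
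\begin{equation}\label{A}
A(k_{\bar\la}e)=k_{\bar\la}F(\la)e,\qquad e\in E_* .
\end{equation}
Its range is closed, so by \eqref{tensor} and \eqref{A} it equals $\mathcal N$. Thus $A$ is the required similarity.

Conversely, let $n=1$, and let $A:\mathcal M_{1,E_*}\to\mathcal N$ be an invertible operator with $AS^*_{1,E_*}=TA$. Regard $A$ as a map into $\mathcal M_{1,E}$. Its adjoint intertwines the forward shifts, so $A=M^*_{F^\sharp}$ for some $F\in H^\infty_{E_*\to E}$. Since $A$ maps eigenspaces onto eigenspaces, \eqref{A} shows that $\ran F(\la)=\cE(\la)$. The Toeplitz corona theorem (see \cite{Nik}) states that a bounded analytic operator function $\Phi$ has a bounded analytic right inverse if $M_\Phi^*$ is bounded below on the Hardy space. Applied to $\Phi=F^\sharp$, it gives a bounded analytic left inverse $G$ of $F$. Then $FG$ is a bounded analytic projection onto $\cE$, and (2) follows from Theorem \ref{t:main}.
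\end{proof}

\end{document}
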